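\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hs}{\mathcal H_{\mathrm{sym}}}
\newcommand{\Hp}{\mathcal H_{\mathrm{pair}}}

\title{Triangle Relation Planar Algebras of Arbitrary Rank:\\
Composition Factors, Classification, and New Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
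Li and Liu classified bi-commutative triangle relation planar algebras of rank at most five. For subfactor planar algebras we prove a classification theorem in every rank. Those whose composition factors are BMW, or Temperley--Lieb of index other than $2$ and $3$, correspond bijectively to certain labelled posets of width at most two. Every other composition factor has index bounded in terms of its rank.

For every $r\ge4$ the classification contains an $r$-parameter family of rank $2r$ whose members are neither tensor products nor free products. We also determine which members of the two rank-five families of Li and Liu are subfactor planar algebras, and which come from representations of compact quantum groups.
\end{abstract}

\tableofcontents

\section{Introduction}

The standard invariant of a finite-index subfactor is a planar algebra \cite{JonesIndex,JonesPA}, and intermediate subfactors appear in it as biprojections \cite{Bisch}. A classification problem for planar algebras therefore has two parts. One has to find the simple objects, which have no nontrivial biprojection, and one has to determine how they can be composed.

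For planar algebras generated by $2$-boxes, classification has mostly proceeded by increasing the rank $n=\dim P_{2,\pm}$. Bisch, Jones and Liu treated rank three with $3$-boxes of dimension at most $14$ \cite{BJ1,BJ2,BJL}. Subfactor planar algebras with the exchange relation of Landau \cite{Landau} were classified in rank four by Liu \cite{LiuER}, and in rank five, for commutative $2$-boxes, by Lu and Liu \cite{LuLiu}. Li and Liu \cite{LL} then introduced the weaker triangle relation (TR). They characterized it within the Yang--Baxter class by the vanishing of $H^2$ of the fusion complex. By an exact computer search they classified the bi-commutative examples of rank at most five, and found two new families $\Hs(a)$ and $\Hp(a)$.

Here we replace the bound on the rank by a condition on the composition factors. We work with subfactor planar algebras throughout, and the arguments require no computer search.

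The main reduction is a multiplicity-one property. The vanishing of $H^2$ forces each minimal projection of $P_{2,+}$ to have rank at most one in every simple summand of $P_{3,+}$. This limits how a coset of a biprojection can split into labels, and so controls compositions. For simple objects of large index, the difficulty is that a projection can be almost a biprojection without being one. We show that the error then produces a $2$-cycle in the fusion complex.

\subsection{Classification in arbitrary rank}

We say that a TR subfactor planar algebra is of \emph{BMW type} if it has rank three and $14$-dimensional $3$-boxes. These are the planar algebras classified in \cite{BJL}. A \emph{labelled poset} is a finite poset $\Pi$ with a subfactor planar algebra $S_v$ attached to each element $v$. Each $S_v$ is either Temperley--Lieb of index greater than one or of BMW type, and in the second case $v$ must be comparable with every element. We call $\Pi$ \emph{admissible} if it has no three pairwise incomparable elements.

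Section~\ref{sec:construction} defines a planar subalgebra $P(\Pi)$ of $\bigotimes_vS_v$. It is the free product of Bisch and Jones \cite{BJfree} when $\Pi$ is a chain, and the tensor product when $\Pi$ is an antichain. The construction is the planar analogue of the generalized wreath product of permutation groups and association schemes \cite{BPRS,Bailey}.

\begin{theorem}\label{thm:main}
Let $P$ be a bi-commutative TR subfactor planar algebra of any rank. Suppose that each composition factor of $P$ is Temperley--Lieb of index different from $2$ and $3$, or is of BMW type. Then $P\cong P(\Pi)$ for an admissible labelled poset $\Pi$, which is unique up to isomorphism.

Conversely, for every admissible $\Pi$, the planar algebra $P(\Pi)$ is a bi-commutative TR subfactor planar algebra with composition factors $S_v$. Its rank is the number of order ideals of $\Pi$ plus the number of BMW labels.
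\end{theorem}

Both excluded indices give real exceptions in the list of \cite{LL}. The families $\Hs(a)$ and $\Hp(a)$ have Temperley--Lieb factors of indices $2,a,2$, and the rank-five example arising from $\Z_9$ has two factors of index $3$. In each case the biprojections form a chain, but the planar algebra is not a free product.

\subsection{Simple factors and new families}

The hypothesis of Theorem~\ref{thm:main} can fail only through factors of bounded index.

\begin{theorem}\label{thm:simple}
For each $n\ge4$ there is a constant $C_n$ such that every simple bi-commutative TR subfactor planar algebra of rank $n$ has index at most $C_n$.
\end{theorem}

In rank three, the simple examples that are not of BMW type have index $3$ or $5$ \cite{BJ1,BJ2}. Putting $C_2=3$ and $C_3=5$, we obtain the following dichotomy.

\begin{corollary}
A bi-commutative TR subfactor planar algebra is either a poset product $P(\Pi)$, or has a composition factor of some rank $n$ and of index at most $C_n$.
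\end{corollary}

Up to rank five, all poset products are iterated tensor and free products. This fails in rank eight. Proposition~\ref{prop:families} gives, for each $r\ge4$, an $r$-parameter family of rank $2r$ that is primitive in the sense of \cite{LL}.

Our last result solves the positivity problem for the two rank-five families, which is left open in \cite{LL}. It also answers \cite[Question~1.5]{LL} for the Hopf algebras of compact quantum groups.

\begin{theorem}\label{thm:H}
Each of $\Hs(a)$ and $\Hp(a)$, with modulus $2\sqrt a$, is a subfactor planar algebra if and only if
\[
a\in\{4\cos^2(\pi/k):k\ge4\}\cup[4,\infty).
\]
It is the planar algebra of a finite-dimensional unitary representation of a compact quantum group if and only if $a\ge4$.
\end{theorem}

Thus the statement in \cite{LL} that generic members do not come from quantum groups does not extend to general compact quantum groups.

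These results fall short of a complete classification. We assume positivity, which \cite{LL} does not. The constants $C_n$ come from a compactness argument and are not explicit. We also do not classify compositions with cyclic or dihedral factors. For simple objects the remaining problem is the following.

\begin{question}
Is every simple bi-commutative TR subfactor planar algebra Temperley--Lieb, of BMW type, or that of $\Z_p$ or of $\Z_2\subset\Z_p\rtimes\Z_2$ for a prime $p$?
\end{question}

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:local} proves multiplicity one and describes cosets. Theorem~\ref{thm:main} is proved in Section~\ref{sec:posets} and Theorem~\ref{thm:simple} in Section~\ref{sec:simple}. Section~\ref{sec:examples} treats the families.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fusion bialgebras}

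Let $P$ be an irreducible subfactor planar algebra of index $\delta^2$ which is \emph{bi-commutative}, meaning that both algebras $P_{2,\pm}$ are commutative. We use the normalization of \cite{LL}. The minimal projections of $P_{2,+}$ are $p_i$, $i\in I$, where $p_0$ is the Jones projection. The unnormalized trace is $d$, and $d_i=d(p_i)$. The half-turn sends $p_i$ to $p_{\bar i}$. Convolution is commutative, has unit $p_0$, and satisfies
\[
p_i*p_j=\sum_kN_{ij}^kp_k,\qquad d(x*y)=d(x)d(y),\qquad d_kN_{ij}^k=d_iN_{k\bar j}^{i}.
\]
The coefficients are nonnegative by the Schur product theorem \cite{LiuER}. Primes denote the corresponding data of the dual planar algebra.

We regard $2$-boxes as functions on $I$. For $A\subset I$, put $p_A=\sum_{i\in A}p_i$ and $d_A=d(p_A)$. The formula $\mu_{ij}(k)=N_{ij}^kd_k/(d_id_j)$ defines a probability measure on $I$. We denote its support by $ij$, and extend this notation to an associative, commutative product of subsets. We have
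\begin{equation}\label{eq:basic}
d_j\,\mu_{ij}(k)=d_k\,\mu_{\bar ik}(j),\qquad \sum_{k\in ij}d_k\le d_id_j.
\end{equation}
The inequality holds because the $p_k$ with $k\in ij$ are distinct simple subobjects of $p_i\otimes p_j$.

\subsection{Planar graphs and $3$-boxes}

Put $\A=P_{3,+}$, with trace $\Tr=\delta^{-1}\operatorname{tr}_3$ and associated norm $\|\cdot\|_2$. We include $P_{2,+}$ in $\A$ by adding a string on the right. Let $R(x)\in\A$ be $\delta$ times the quarter-turn of $x$ with a string added on the left. Write $R_k=R(p_k)$ and $J=R(1)$. Then
\begin{gather*}
R(x)R(y)=R(x*y),\qquad R_k^*=R_{\bar k},\qquad \|R_k\|=d_k,\qquad \Tr(R_kR_l^*)=\delta_{kl}\,\delta^2d_k,\\
R(x)yJ=(x*y)J,\qquad \Tr(x)=\Tr(xJ)=d(x),\qquad \|p_iR_kp_j\|_2^2=d_iN_{kj}^i.
\end{gather*}
The elements $p_iR_kp_j$ are the \emph{triangles}. They are mutually orthogonal.

It is convenient to draw a diagram as a planar graph, as in \cite{Jaeger}. The unshaded regions are the vertices, and the $2$-boxes are oriented edges. Reversing an edge dualizes its label, parallel edges multiply, and an edge labelled $1$ may be erased. We multiply the value of a connected closed graph with $v$ vertices by $\delta^{v-2}$. Then edges in series convolve, and a single edge $x$ has value $d(x)$. The tetrahedron with spokes $a,b,c$ and rim $x,y,z$ has value
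\[
\Tr\bigl(aR(x)\,bR(y)\,cR(z)\bigr).
\]
It vanishes whenever one of its faces is a zero triangle.

We use positivity of $P_{4,+}$ in the following form. Label the sides of a square by projections. Let $\xi$ and $\xi'$ be the $4$-boxes obtained by adding one or the other diagonal, also labelled by a projection. Then $\langle\xi,\xi'\rangle$ is the value of the tetrahedron with both diagonals. The number $\|\xi\|^2$ is the value of the square with its one diagonal, and is computed by series and parallel reductions.

\subsection{Triangle relations}

The planar algebra $P$ is TR if it is generated by its $2$-boxes and the triangles of both shadings are linear combinations of diagrams without internal faces. This condition is self-dual.

Up to dualizing one coordinate, the \emph{fusion complex} $K$ of \cite{LL} is the tripartite complex whose faces are the triples $(i,j,k)$ with $0\in ijk$. A \emph{$2$-cycle} is a function on $I^3$, supported on faces, whose sum over any one variable vanishes identically. Thus $H^2(K;\C)=0$ means that there is no nonzero $2$-cycle.

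\begin{theorem}[{\cite[Propositions 2.17 and 4.31, Theorems 4.8 and 4.14]{LL}}]\label{thm:LL}
A bi-commutative planar algebra generated by its $2$-boxes is TR if and only if the triangles span $P_{3,+}$ and $K$ has no nonzero $2$-cycle. In that case it is determined up to isomorphism by its modulus and its fusion bialgebra.
\end{theorem}

For the last assertion, note that the fusion bialgebra determines the dual bialgebra and the Fourier matrices.

The \emph{link} of a label $s$ is the bipartite graph $\Gamma_s=\{(i,j):i\in sj\}$. The suspension of a cycle common to two links is a $2$-cycle. Hence, in a TR planar algebra,
\begin{equation}\label{eq:forest}
\Gamma_s\cap\Gamma_t\text{ is a forest whenever }s\ne t.
\end{equation}

A planar algebra of BMW type has self-dual labels $0,u,w$ with
\begin{equation}\label{eq:BMW}
uu=\{0,w\},\qquad uw=\{u,w\},\qquad ww=\{0,u,w\},\qquad d_u\ne2.
\end{equation}
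See \cite[Appendix A]{LL}. In the parametrization used there, $d_u-2=(T+1)(T^2-T-1)$, which does not vanish on the parameter domain.

\subsection{Closed subsets and composition factors}

A nonempty set $H\subset I$ is \emph{closed} if $HH\subset H$, or equivalently if $p_H$ is a biprojection. The following facts hold in any commutative table algebra \cite{Blau}. Closed subsets form a modular lattice with join $HM$, and $p_H*p_M=d_{H\cap M}\,p_{HM}$. The cosets $C=jH$ partition $I$, and
\begin{equation}\label{eq:coset}
p_H*p_j=k_jp_C,\qquad k_j=\frac{d_Hd_j}{d_C}=\sum_{s\in H}N_{sj}^j.
\end{equation}
In particular $\sum_{j\in C}k_j=d_H$, and $k_j=1$ exactly when $j\bar j\cap H=\{0\}$.

For closed subsets $H\subset L$, the \emph{subquotient} $L/H$ is the fusion bialgebra of functions on $L$ that are constant on cosets of $H$. Its convolution and trace are divided by $d_H$. There is a natural isomorphism $HM/H\cong M/(H\cap M)$.

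The subquotient $L/H$ is the $2$-box space of an intermediate planar algebra. We use the same symbol for the planar algebra that these $2$-boxes generate. If $P$ is TR, then so is $L/H$. Indeed, the intermediate planar algebra of $L$ is obtained by attaching $p_L$ to alternate boundary intervals \cite{Bakshi}. This operation sends a face-free $3$-box diagram labelled by two minimal projections to itself if both labels lie in $L$, and to zero otherwise. So its $3$-box space is spanned by face-free diagrams. Quotients follow by duality, which reverses the lattice of closed subsets.

We call $P$ \emph{simple} if it has exactly two closed subsets. The \emph{composition factors} of $P$ are its simple subquotients. By the isomorphism above, they can be read from any maximal chain of closed subsets. Minimal closed subsets are understood to be nonzero, and maximal ones to be proper.

\section{Local consequences of the cohomological criterion}\label{sec:local}

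In this section $P$ is a bi-commutative TR subfactor planar algebra.

\subsection{Multiplicity one}

The algebra $\A$ plays the role of the Terwilliger algebra of an association scheme. In the language of \cite{Terwilliger}, the next lemma says that it is thin and dual thin.

\begin{lemma}\label{lem:thin}
Each $p_i$, and each minimal projection of $R(P_{2,+})$, has rank at most one in every simple summand of $\A$.
\end{lemma}

\begin{proof}
The elements $b_k=p_iR_kp_i$ span $p_i\A p_i$. Their sum $p_iJp_i$ is central in this algebra, since multiplying it by $b_k$ on either side multiplies it by $N_{ki}^i$. Put
\[
z(k,l,m)=\Tr\bigl((b_kb_l-b_lb_k)b_m\bigr).
\]
This function is alternating. It is supported on faces of $K$, because convolution is commutative. Its sum over any variable vanishes by centrality. So $z$ is a $2$-cycle, and hence $z=0$. Faithfulness of the trace shows that $p_i\A p_i$ is commutative. The second assertion is the first one for the dual planar algebra, turned through $180^\circ$.
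\end{proof}

The ideal generated by $J$ is a simple summand of $\A$. The component of $p_i$ in it is $p_iJp_i/d_i$, which has trace one. Let $\Lambda_i$ be the set of the other simple summands in which $p_i$ is nonzero. Computing $\dim p_i\A p_j$ in two ways gives
\begin{equation}\label{eq:gram}
|i\bar j|=1+|\Lambda_i\cap\Lambda_j|\le|j\bar j|.
\end{equation}

\begin{lemma}\label{lem:loop}
Suppose that $u=\bar u$, $uu=\{0,w\}$ and $d_u\ne2$. If $|uj|=2$, then $j\in wj$.
\end{lemma}

\begin{proof}
Suppose that $j\notin wj$, so that $uu\cap j\bar j=\{0\}$. For $k\in u\bar j$, put $N=N_{u\bar j}^k$ and $t=p_kR_{\bar j}p_u$. The tetrahedron $\Tr(tR_wt^*)$ has the zero face $(\bar j,w,j)$. Since $p_uJp_u=p_u+p_uR_wp_u$, we get
\[
d_kN^2=\Tr(tJt^*)=\Tr(tt^*)=d_kN.
\]
Thus $N=1$, and $\|p_uR_kp_j\|_2^2=d_k$.

By \eqref{eq:gram}, $\Lambda_u=\{\lambda\}\subset\Lambda_j$. Minimal projections in $\lambda$ have trace $y=d_u-1>0$. Let $e_{uu}$ and $e_{jj}$ be the components of $p_u$ and $p_j$ in $\lambda$, and let $e_{uj}$ be a matrix unit between them. By Lemma~\ref{lem:thin}, every minimal projection $p'$ of $R(P_{2,+})$ satisfies
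\[
|\Tr(e_{uj}p')|^2=\Tr(e_{uu}p')\Tr(e_{jj}p').
\]
Hence the orthogonal projection $E$ onto $R(P_{2,+})$ satisfies $\|Ee_{uj}\|_2^2=\langle Ee_{uu},Ee_{jj}\rangle$.

We evaluate both sides in the orthogonal basis $\{R_k\}$. On the right only $k\in uu\cap j\bar j$ contributes, which gives $y^2/\delta^2$. The left side is
\[
\frac1{\delta^2}\sum_{k\in u\bar j}\frac{|\langle e_{uj},p_uR_kp_j\rangle|^2}{d_k}
=\frac{\|e_{uj}\|_2^2}{\delta^2}=\frac y{\delta^2}.
\]
So $y=1$, contrary to $d_u\ne2$.
\end{proof}

\subsection{Cosets}

\begin{lemma}\label{lem:TL}
Let $H=\{0,u\}$ be closed, with $d_H\notin\{2,3\}$. Every coset of $H$ has at most two labels. If $\{j,j'\}$ is a coset and $j\notin uj$, then $p_{j'}=p_u*p_j$ and $uj'=\{j,j'\}$.
\end{lemma}

\begin{proof}
For $j$ in a coset $C$ we have $p_u*p_j=k_jp_C-p_j$, while $|uj|\le2$ by \eqref{eq:gram}. If $|C|\ge3$, then $|C|=3$ and every $k_j$ equals one. This gives $d_H=3$, which is excluded. If $j\notin uj$, then $k_j=1$, so $p_{j'}=p_u*p_j$. Finally $uj'=uuj=Hj$, because $d_H\ne2$.
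\end{proof}

\begin{lemma}\label{lem:BMW}
Let $H=\{0,u,w\}$ be a closed subset of BMW type. Every coset of $H$ with more than one label contains a label of dimension one.
\end{lemma}

\begin{proof}
Let $C$ be such a coset. Join $j,j'\in C$ when $j'\in uj$, allowing loops and counting a loop once in the degree. By \eqref{eq:gram} all degrees are at most two. The graph has diameter at most two, and it is not bipartite because $0\in u^5$. For $j'\ne j$, we have $j'\in wj$ exactly when a walk of length two joins $j$ to $j'$.

Suppose first that every degree is two. The graph is then a triangle, a pentagon, or a path on two or three vertices with loops at both ends. Lemma~\ref{lem:loop} gives $j\in wj$ for all $j\in C$. Except for the pentagon, it follows that $\Gamma_w$ contains the $2$-regular graph $\Gamma_u\cap(C\times C)$. This contradicts \eqref{eq:forest}.

For a pentagon $(j_r)_{r\in\Z_5}$, equation \eqref{eq:coset} gives $p_u*p_{j_r}=k_{j_r}(p_{j_{r-1}}+p_{j_{r+1}})$. Taking traces gives $d_u=k_{j_{r-1}}+k_{j_{r+1}}$. Hence every $k_{j_r}$ equals $d_u/2$, and $d_H=5d_u/2$. The coefficient of $p_{j_{r+2}}$ in $p_u*p_u*p_{j_r}$ shows that $N_{uu}^w=d_u/2$. Then $d_u^2=d_u+N_{uu}^wd_w$ gives $d_w=2d_u-2$. So $3d_u-1=5d_u/2$, which contradicts $d_u\ne2$.

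The graph is therefore a path $j_0,j_1$ or $j_0,j_1,j_2$, with a loop at the last vertex only. By \eqref{eq:BMW} and \eqref{eq:gram}, we have $\Lambda_u=\{\lambda\}$ and $\Lambda_w=\{\lambda,\nu\}$. Thus $|wj|-|uj|$ is one if $\nu\in\Lambda_j$ and zero otherwise. For both paths $|wj_1|\le2=|uj_1|$, so $\nu\notin\Lambda_{j_1}$.

By \eqref{eq:BMW}, the determinant of convolution by $p_u$ on the span of $p_0,p_u,p_w$ has exactly one nonzero term. So $R_u$ is invertible. As $R_up_{j_0}=p_{j_1}R_up_{j_0}$, we get $\Lambda_{j_0}\subset\Lambda_{j_1}$. Consequently $|wj_0|=|uj_0|=1$, and $wj_0$ consists of the last vertex. It follows that $j_0\bar j_0\cap H=\{0\}$. By \eqref{eq:coset} and \eqref{eq:basic},
\[
d_C=d_Hd_{j_0}>(1+d_u)d_{j_0}\ge d_{j_0}+d_{j_1}.
\]
So the path has three vertices, with $uj_0=\{j_1\}$ and $wj_0=\{j_2\}$.

If $d_{j_0}\ne1$, choose a nonzero $s_0\in j_0\bar j_0$ and then $s\in s_0w$. Neither label lies in $H$. Since $w$ belongs to each of $uu$, $uw$ and $ww$, both $w$ and $s$ lie in $j_a\bar j_b$ for all $a,b\in\{1,2\}$. This contradicts \eqref{eq:forest}.
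\end{proof}

\section{Poset products and classification}\label{sec:posets}

\subsection{Construction}\label{sec:construction}

Let $\Pi$ be a labelled poset, and let $q_v$ be the index of $S_v$. For an order ideal $\alpha$, let $p_\alpha$ be the $2$-box of $\bigotimes_vS_v$ whose factor is $1$ for $v\in\alpha$ and $p_0$ otherwise. Its trace is $q_\alpha=\prod_{v\in\alpha}q_v$. For a BMW element $v$, let $r_v$ have factor $1$ below $v$, factor $p_u$ at $v$, and factor $p_0$ above $v$. These elements are linearly independent. Let $B(\Pi)$ be their span, and let $P(\Pi)$ be the planar subalgebra that they generate.

The space $B(\Pi)$ is a fusion bialgebra. Its products are determined by those of the $S_v$, by
\begin{equation}\label{eq:ideals}
p_\alpha p_\beta=p_{\alpha\cap\beta},\qquad p_\alpha*p_\beta=q_{\alpha\cap\beta}\,p_{\alpha\cup\beta},
\end{equation}
and by the rule
\begin{equation}\label{eq:free}
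xy=y(0)x,\qquad x*y=d(x)y.
\end{equation}
The latter holds whenever $x$ is supported in a closed subset on whose cosets $y$ is constant. It computes the products of $r_v$ with all other basis elements.

\begin{proposition}\label{prop:construction}
If $\Pi$ is admissible, then $P(\Pi)$ is a TR subfactor planar algebra with $2$-box space $B(\Pi)$ and composition factors $S_v$.
\end{proposition}

\begin{proof}
Suppose first that all labels are Temperley--Lieb, and consider a triangle with edges $p_\alpha,p_\beta,p_\gamma$. Elements from different sets among
\[
(\beta\cap\gamma)\setminus\alpha,\qquad(\alpha\cap\gamma)\setminus\beta,\qquad(\alpha\cap\beta)\setminus\gamma
\]
are incomparable. So one of these sets is empty, say the first. In each factor $v\notin\alpha$, at least two edges are then labelled $p_0$. Such a triangle does not depend on which two edges these are, or on whether the third label is $p_0$ or $1$. We may therefore replace $(\alpha,\beta,\gamma)$ by $(\Pi,\alpha\cap\beta,\alpha\cap\gamma)$. The edge $p_\Pi=1$ can now be erased, leaving a face-free diagram. Triangles of the other shading are treated in the same way, using the opposite poset.

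A closed diagram, or a $2$-box diagram with an internal face, has a face with at most three sides \cite[Lemmas 3.1 and 3.2]{LL}. So every $2$-box diagram reduces to an element of $B(\Pi)$.

In general, $P(\Pi)$ is an iterated free product of such planar algebras and of BMW factors. A free product of TR planar algebras is TR. Indeed, its $2$-boxes are spanned by elements $x\otimes p_0$ and $1\otimes y$. A triangle with labels of one kind reduces inside one factor, and a triangle with labels of both kinds is a multiple of a diagram with two boxes.

Positivity is inherited from the tensor product. A linear extension of $\Pi$ gives a chain of biprojections $p_\alpha$ with subquotients $S_v$.
\end{proof}

\subsection{Classification}

Let $P$ satisfy the hypothesis of Theorem~\ref{thm:main}. This hypothesis passes to subquotients and to the dual. The labels of dimension one form an abelian group. This group is trivial, since otherwise $P$ would have a composition factor $\Z_p$. By Lemma~\ref{lem:BMW}, every nontrivial coset of a closed subset of BMW type is therefore a single label.

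\begin{lemma}\label{lem:lattice}
There is a labelled poset $\Pi$ and a lattice isomorphism $\alpha\mapsto H_\alpha$ from its order ideals to the closed subsets of $I$, such that $H_{\alpha\cup\{v\}}/H_\alpha\cong S_v$ for each covering pair of ideals.
\end{lemma}

\begin{proof}
Let $H$ and $M$ be distinct minimal closed subsets, and let $0\ne m\in M$. By \eqref{eq:coset}, $d_{mH}=d_md_H$, so $mH$ has more than one label. Hence $H=\{0,u\}$ is Temperley--Lieb, and likewise $M=\{0,m\}$. Lemma~\ref{lem:TL} gives
\begin{equation}\label{eq:square}
HM=\{0,u,m,s\},\qquad p_s=p_u*p_m,\qquad ss=HM.
\end{equation}
So $HM$ contains no third minimal closed subset.

Applying this to every quotient of $P$, we see that no interval of length two has three intermediate elements. A finite modular lattice with this property is distributive. It is thus the lattice of order ideals of a poset $\Pi$. Put $S_v=H_{\le v}/H_{<v}$. The assertion on covering pairs follows from $HM/H\cong M/(H\cap M)$. Two incomparable elements of $\Pi$ give distinct minimal closed subsets in a quotient, so both have Temperley--Lieb labels.
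\end{proof}

\begin{proposition}\label{prop:bialgebra}
There is an isomorphism of fusion bialgebras $B(\Pi)\to P_{2,+}$ sending $p_\alpha$ to $p_{H_\alpha}$.
\end{proposition}

\begin{proof}
Send $r_v$ to the indicator of the coset of $H_{<v}$ that corresponds to the label $u$ of $S_v$. The rules \eqref{eq:ideals} and \eqref{eq:free} hold in $P$. So the resulting map preserves both products, duality and the trace. It is injective because the trace is faithful.

We prove surjectivity by induction on $|\Pi|$, the case $|\Pi|\le1$ being clear. By induction, the image contains $p_i$ whenever $i$ lies in a proper closed subset. Let $C$ be the set of the remaining labels, which we call \emph{generators}.

Suppose that $\Pi$ has a maximal element $v$ of BMW type. Then $v$ is the largest element. The dual has a closed subset of BMW type with $|H_{<v}|$ cosets, all but one of which are single labels. Hence $|I|=|H_{<v}|+2$. So $|C|=2$, and the image contains both generators.

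Now suppose that all maximal elements are Temperley--Lieb. It suffices to show that $|C|\le1$. Assume that $|C|\ge2$.

\smallskip\noindent\emph{Step 1: links on $C$.}
Let $H$ be any minimal closed subset. By induction, $I/H$ has a unique generator. This is the tensor with factor $1-p_0$ at the maximal elements and $1$ elsewhere. Its convolution square has full support, since no index equals $2$. The set $C$ lies in the corresponding coset. By Lemmas~\ref{lem:TL} and~\ref{lem:BMW}, $H$ is Temperley--Lieb and $C=\{j,j'\}$ is this whole coset. Moreover
\begin{equation}\label{eq:top}
x\bar yH=I\qquad(x,y\in C).
\end{equation}
Choose the notation so that $d_j\le d_{j'}$.

Call a label $k$ \emph{full} if $\Gamma_k\supset C\times C$. Call it \emph{diagonal} if $\Gamma_k$ contains neither $(j,j')$ nor $(j',j)$. By \eqref{eq:forest}, at most one label is full. We claim that
\begin{equation}\label{eq:dichotomy}
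\text{every }k\in j\bar j\text{ is full or diagonal.}
\end{equation}
Consider the nonnegative matrix $(d_xN_{ky}^x)_{x,y\in C}$. The functions $p_k*p_C$ and $p_{\bar k}*p_C$ are constant on $C$. So the row sums and the column sums are proportional to $(d_j,d_{j'})$. The matrix is therefore symmetric, and its $(j',j')$ entry is at least its $(j,j)$ entry. This proves \eqref{eq:dichotomy}.

\smallskip\noindent\emph{Step 2: a full label.}
We find a proper closed subset $L$ with $LC=C$ that contains a full label $s$. If $\{0,u\}$ is a minimal closed subset with $u\in j\bar j$, then $u$ is full by \eqref{eq:dichotomy}, and $L=\{0,u\}$ will do. So assume that no such $u$ lies in $j\bar j$. By Lemma~\ref{lem:TL}, each of them satisfies $p_{j'}=p_u*p_j$ and $uj'=C$.

Suppose there are two minimal closed subsets. Let $L$ be their product, and let $s$ be as in \eqref{eq:square}. Then $LC=C$, and $L\ne I$ because $L$ has only one generator. We have $sj=umj=C$, so $s$ is full by \eqref{eq:dichotomy}.

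Suppose next that $H=\{0,u\}$ is the only minimal closed subset and that $|\Pi|\ge3$. Let $L$ cover $H$. It is proper, and its poset is a chain. By induction, each $s\in L\setminus H$ satisfies $sH=\{s\}$, so $s$ is full by \eqref{eq:top}. Hence only one closed subset covers $H$, and every maximal closed subset contains $L$. The complement $C$ of their union therefore satisfies $LC=C$.

The remaining case is $I=\{0,u,j,j'\}$, and it does not occur. Here $d_j<d_{j'}$, so all labels are self-dual. We have $j'\in jj$, since $u\notin jj$ and $\{0,j\}$ is not closed. Thus $jj'=ujj\supset\{u,j,j'\}$. Now \eqref{eq:gram} forces $jj=\{0,j,j'\}$. By \eqref{eq:dichotomy} both $j$ and $j'$ are full, which is impossible.

\smallskip\noindent\emph{Step 3: a contradiction.}
The label $\bar s\in L$ is also full, so $j\bar s=C$. The two triangles $t_x=p_jR_xp_s$, $x\in C$, form an orthogonal basis of $p_j\A p_s$. By \eqref{eq:gram}, $\Lambda_j\cap\Lambda_s$ consists of one summand $\nu$.

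Let $k\in j\bar j\setminus L$ and put $b_k=p_jR_kp_j$. Since $k\ne s$, the label $k$ is diagonal. The tetrahedron $\Tr(t_x^*b_kt_y)$ has the face $(\bar x,k,y)$, so it vanishes for $x\ne y$. Left multiplication by $b_k$ is thus diagonal in the basis $t_j,t_{j'}$. It also has the eigenvector $t_j+t_{j'}=p_jJp_s$, with eigenvalue $N_{kj}^j>0$. So it is this scalar. In particular, the component of $b_k$ in $\nu$ is positive and nonzero.

The component in $\nu$ of
\[
p_jJp_j=p_jR(p_L)p_j+\sum_{k\in j\bar j\setminus L}b_k
\]
is zero, and $R(p_L)$ is a positive multiple of a projection. So the sum is empty, and $j\bar j\subset L$. Taking $H\subset L$ in \eqref{eq:top} gives $L=I$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the poset of Lemma~\ref{lem:lattice} has three pairwise incomparable elements. By Proposition~\ref{prop:bialgebra}, some subquotient of $P$ has the fusion bialgebra of a tensor product of three Temperley--Lieb algebras, none of index $2$. Write its labels as binary words. A triple of labels is a face unless some position contains exactly one digit $1$. Hence all triples in
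\[
\{110,111\}\times\{011,111\}\times\{101,111\}
\]
are faces, contrary to \eqref{eq:forest}. So $\Pi$ is admissible. Propositions~\ref{prop:construction} and~\ref{prop:bialgebra} and Theorem~\ref{thm:LL} now give $P\cong P(\Pi)$.

Suppose also that $P\cong P(\Pi')$. Then $\Pi$ and $\Pi'$ have equally many BMW labels, and comparing ranks shows that they have equally many ideals. So the ideals of $\Pi'$ account for all closed subsets, and $\Pi'\cong\Pi$ as labelled posets. The converse assertion is Proposition~\ref{prop:construction}.
\end{proof}

\section{Simple planar algebras of large index}\label{sec:simple}

Suppose that Theorem~\ref{thm:simple} fails for some $n\ge4$. Choose a sequence of simple bi-commutative TR subfactor planar algebras of rank $n$ with $\delta\to\infty$. Passing to a subsequence, we may assume that the label sets, dualities and fusion complexes of both shadings are constant. We may also assume that all bounded quantities below converge, and that all ratios of dimensions converge in $[0,\infty]$. The symbols $o$ and $O$ refer to this sequence.

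For $k\ne0$, simplicity gives $I=\{0\}\cup\{k\}\cup k^2\cup\dots\cup k^{n-1}$. By \eqref{eq:basic} we get $\delta^2\le n\,d_k^{\,n-1}$. Thus
\begin{equation}\label{eq:large}
d_k\to\infty\qquad(k\ne0).
\end{equation}

\subsection{Approximate biprojections}

The first lemma is an analogue of the Ruzsa triangle inequality. We will apply it to the dual sequence.

\begin{lemma}\label{lem:ruzsa}
Let $H=\bar H$ and $A_1,A_2$ be nonempty sets of labels, and put $h=d_H$. For $r=1,2$, suppose that $d_{A_r}=O(h)$ and that $\mu_{kl}(A_r)\to1$ for all $k\in H$ and $l\in A_r$. If $d_e/h\to\infty$, then
\[
d_e\,(p_{A_1}*p_{\bar A_2})(e)=o(h^2).
\]
\end{lemma}

\begin{proof}
Put $N=(p_{A_1}*p_{\bar A_2})(e)$ and $t_r=p_{A_r}R(p_{A_r})p_H$. Consider the tetrahedron $\Theta=\Tr(t_1t_2^*R_{\bar e})$.

By hypothesis, $\|t_r-p_{A_r}Jp_H\|_2=o(h)$. Both $t_r$ and $p_{A_r}Jp_H$ have operator norm $O(h)$, and $\|p_{A_2}R_{\bar e}p_{A_1}\|_2=O(h)$. Since $Jp_HJ=hJ$, it follows that
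\[
\Theta=h\,d_eN+o(h^3).
\]
The edges labelled $p_H$ and $p_e$ are opposite in this tetrahedron. Take them as the two diagonals of a square. The Cauchy--Schwarz inequality in $P_{4,+}$ gives
\[
|\Theta|^2\le(h\,d_{A_1}d_{A_2})(d_eN^2).
\]
As $d_eN\le d_{A_1}d_{A_2}$, the right side is $O(h^7/d_e)=o(h^6)$. The claim follows.
\end{proof}

The second lemma is where the cohomological criterion turns an approximate biprojection into an exact one.

\begin{lemma}\label{lem:leak}
Let $H=\bar H$ be a set of labels, and put $h=d_H$. Suppose that
\begin{equation}\label{eq:approx}
\mu_{kl}(H)\to p_H(l)\qquad(k\in H,\ l\in I),
\end{equation}
and that $d_j/h\to1$ for some $j\in H$. Then $H$ is closed.
\end{lemma}

\begin{proof}
Clearly $j=\bar j$. By \eqref{eq:basic} and \eqref{eq:approx}, $\mu_{jj}(j)\to1$, so $(j,j,j)$ is a face. Put $p=p_H$ and $g=1-p$. By \eqref{eq:approx} we have, pointwise,
\[
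p*p=h(p+o(1)),\qquad p*g=h(g+o(1)).
\]
Suppose that $H$ is not closed. Then the number
\[
\eta=d\bigl(g(p*p)\bigr)=d\bigl(p(p*g)\bigr)
\]
is positive, and $\eta=o(h^2)$.

\smallskip\noindent\emph{Step 1: four tetrahedra.}
Consider tetrahedra in which every edge is labelled $p$ or $g$. Let $\tau_1,\tau_2,\tau_2',\tau_3$ be their values when the edges labelled $g$ are, respectively, one edge, two adjacent edges, two opposite edges, and the sides of a face. Summing over the label of one edge erases that edge. Hence
\begin{align*}
\tau_1+\tau_2'&=d\bigl(g(p*p)^2\bigr)=o(h\eta),\\
\tau_1+\tau_2&=d\bigl(p(p*p)(p*g)\bigr)=(1+o(1))h\eta,\\
\tau_2+\tau_3&=d\bigl(p(p*g)^2\bigr)=o(h\eta).
\end{align*}
Cauchy--Schwarz for the square with four sides $p$ gives $|\tau_2'|\le d(g(p*p)^2)$. Therefore
\[
\tau_2=(1+o(1))h\eta,\qquad \tau_3=-(1+o(1))h\eta.
\]
Put $b=pR(g)p=pJp-pR(p)p$. Then $\Tr(b^3)=\tau_3$, $\|b\|_2^2=\eta$ and $\|b\|\le2h$.

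\smallskip\noindent\emph{Step 2: concentration on $j$.}
Take a square $1234$ with the sides $12,23,34$ labelled $p$ and the side $41$ labelled $g$. Let $\xi$ have the diagonal $13$ labelled $p$, and let $\xi'$ have the diagonal $24$ labelled $g$. Both $\|\xi\|^2$ and $\|\xi'\|^2$ equal $(1+o(1))h\eta$, and $\langle\xi,\xi'\rangle=\tau_2$. So $\|\xi-\xi'\|^2=o(h\eta)$.

Multiplying the side $23$ by $p-p_j$ is an orthogonal projection on $P_{4,+}$. The image of $\xi$ has squared norm at most $(h-d_j)\eta=o(h\eta)$. The image of $\xi'$ has squared norm $(1+o(1))h\,\|(p-p_j)b\|_2^2$. Hence $\|b-p_jbp_j\|_2^2=o(\eta)$. It follows that
\begin{equation}\label{eq:cube}
\Tr\bigl((p_jbp_j)^3\bigr)=-(1+o(1))h\eta.
\end{equation}

\smallskip\noindent\emph{Step 3: a $2$-cycle.}
Put $b_k=p_jR_kp_j$ and $F=jj\setminus H$. Define $z(k,l,m)=\Tr(b_kb_lb_m)$ on $F^3$. This function is cyclically symmetric and supported on faces. By \eqref{eq:cube}, $\max|z|$ is at least a positive constant times $h\eta$. We have
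\[
\sum_{m\in F}z(k,l,m)=\Tr(b_kb_lJ)-\Tr\bigl(b_kb_lR(p-p_j)\bigr)-\Tr(b_kb_lb_j).
\]
The first term is $\|b_k\|_2^2\|b_l\|_2^2/d_j\le\eta^2/d_j$. The second has modulus at most $(h-d_j)\eta$. Both are $o(h\eta)$. The third vanishes unless $(k,l,j)$ is a face.

Let $z_0\ne0$ be the limit of $z/\max|z|$. Each sum of $z_0$ over one variable is supported on pairs that form a face with $j$. Writing $\eps_k$ for the point mass at $k$, consider
\[
\sum_{k,l,m\in F}z_0(k,l,m)\,(\eps_k-\eps_j)\otimes(\eps_l-\eps_j)\otimes(\eps_m-\eps_j).
\]
This function is nonzero, and its sum over any variable vanishes. It is supported on faces, because $(j,j,j)$ and all $(k,j,j)$ with $k\in F$ are faces. This contradicts Theorem~\ref{thm:LL}.
\end{proof}

\subsection{The limiting convolution algebra}

Let $\chi_a(k)$ be the eigenvalue of $R_k/d_k$ at the dual label $a$. These numbers have modulus at most one, and dualizing $a$ or $k$ conjugates them. They satisfy
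\[
\chi_a(k)\chi_a(l)=\sum_m\mu_{kl}(m)\chi_a(m),\qquad
\chi_a(k)\chi_b(k)=\sum_c\mu'_{ab}(c)\chi_c(k).
\]
From now on, $\chi_a(k)$ denotes the limiting value.

Put $\eps_k\star\eps_l=\lim\mu_{kl}$, and similarly for dual labels. This defines two commutative associative algebras, which need not be semisimple. By continuity of eigenvalues, every character of the first algebra is one of the $\chi_a$. For a nonempty set $A$ of labels or of dual labels, let $\pi_A$ be the limit of the probability measure on $A$ proportional to dimension.

For a set $X$ of dual labels, put
\[
X^\circ=\{k:\chi_a(k)=1\text{ for all }a\in X\}.
\]
We call such sets \emph{kernels}, and use the same notation with the shadings exchanged. A kernel is stable under duality and spans a $\star$-subalgebra. The set $I$ is a kernel.

The final step of the next proof is in the spirit of the argument of Gowers for quasirandom groups \cite{Gowers}.

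\begin{proposition}\label{prop:kernel}
Let $H$ be minimal among the kernels different from $\{0\}$. Then $H$ satisfies \eqref{eq:approx}, and $\pi_H$ is a point mass.
\end{proposition}

\begin{proof}
Put $H'=H^\circ$, so that $H=H'^\circ$. Partition the dual labels into classes according to the restriction of $\chi_a$ to $H$. The class of $0$ is $H'$. Distinct characters of the algebra spanned by $H$ are linearly independent. So for $b\in H'$, the measure $\eps_b\star\eps_a$ is supported on the class of $a$. By \eqref{eq:basic}, it follows that $\eps_b\star\pi_A=\pi_A$ for every class $A$.

Exchanging the shadings gives \eqref{eq:approx}, and also $\eps_k\star\pi_H=\pi_H$ for $k\in H$. Consequently $\sum_k\pi_H(k)\chi_a(k)$ is one for $a\in H'$ and zero otherwise.

Call a probability measure $\omega$ on the dual labels \emph{invariant} if $\eps_b\star\omega=\omega$ for all $b\in H'$. Put
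\[
\hat\omega=\sum_a\omega(a)\chi_a,\qquad \rho_a=\lim d'_{H'}/d'_a.
\]
For invariant $\omega$, equation \eqref{eq:basic} gives $\omega(a)=(\pi_{H'}\star\omega)(a)\le1/\rho_a$. So $\rho$ is finite on the support of $\omega$. The same equation gives
\begin{equation}\label{eq:plancherel}
\sum_k\pi_H(k)|\hat\omega(k)|^2=(\omega\star\bar\omega)(H')=\sum_{a:\,\omega(a)>0}\rho_a\,\omega(a)^2.
\end{equation}

Call an invariant measure \emph{tame} if $\rho>0$ on its support. On tame measures, \eqref{eq:plancherel} has a uniform positive lower bound. Tame measures are closed under duality and convex combinations. They are also closed under $\star$, by Lemma~\ref{lem:ruzsa} applied to $H'$ and the two supports.

Let $G$ be the support of $\pi_H$. We claim that $\chi_a$ vanishes on $G$ for every $a\notin H'$. Suppose not, and let $A$ be the class of $a$. Then \eqref{eq:plancherel} is positive for $\omega=\pi_A$. All labels in the support of $\pi_A$ have comparable dimensions, so $\pi_A$ is tame. Hence every $\star$-power of $(2\pi_{H'}+\pi_A+\bar\pi_A)/4$ is tame, and
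\[
\sum_k\pi_H(k)\Bigl(\frac{1+\operatorname{Re}\chi_a(k)}2\Bigr)^{2r}
\]
is bounded away from zero as $r\to\infty$. So $\pi_H$ gives positive mass to the kernel $(H'\cup\{a\})^\circ$. This kernel is properly contained in $H$, and hence equals $\{0\}$. But $\pi_H(0)=0$ by \eqref{eq:large}. This proves the claim.

For $k\in G$, every character therefore vanishes on $\eps_k-\pi_H$, so this element is nilpotent. It acts by convolution on the measures supported on $G$. Give that space the inner product $\sum_lx(l)\overline{y(l)}/\pi_H(l)$. By \eqref{eq:basic}, the adjoint of this operator is convolution by $\eps_{\bar k}-\pi_H$. The operator is thus normal and nilpotent, and so it is zero. Hence $\eps_k\star\eps_l=\pi_H$ for all $k,l\in G$. Every triple in $G^3$ is then a face, and \eqref{eq:forest} gives $|G|=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
By Proposition~\ref{prop:kernel} and Lemma~\ref{lem:leak}, a minimal nonzero kernel is closed. By simplicity it equals $I$. This has two consequences. First, a character $\chi_a$ that is not identically one takes the value one only at $0$. Second, $\pi_I=\eps_f$ for some label $f$, and $\eps_k\star\eps_f=\eps_f$ for all $k$.

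Let $S$ be the support of $\pi_{I\setminus\{f\}}$. For $j\in S$, equation \eqref{eq:basic} shows that $\eps_k\star\eps_j$ is supported on $S\cup\{f\}$. The nonnegative matrices
\[
M_k(j,l)=(\eps_k\star\eps_j)(l)\qquad(j,l\in S)
\]
therefore represent the limiting algebra, and $M_f=0$. Moreover, $M_k(j,l)>0$ if and only if $M_{\bar k}(l,j)>0$. So $S$ splits into blocks, preserved by all $M_k$, on which $\sum_kM_k$ is irreducible.

Let $\psi$ be the Perron eigenvector on one block. Since the matrices commute, $M_k\psi=\chi(k)\psi$ for a nonnegative character $\chi$. As $\chi(f)=0$, we have $\chi(k)<1$ for all $k\ne0$.

Choose $j$ in this block with $\psi(j)$ minimal. If $f\notin kj$, then row $j$ of $M_k$ sums to one. This gives $\chi(k)\psi(j)\ge\psi(j)$, and so $k=0$. Thus $f\bar j=I\setminus\{0\}$. By \eqref{eq:gram}, $|j\bar j|\ge n-1\ge3$. So $j\bar j$ contains two nonzero labels, and the link of each contains $\{f,j\}\times\{f,j\}$. This contradicts \eqref{eq:forest}.
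\end{proof}

\section{Families and examples}\label{sec:examples}

\subsection{New primitive families}

In \cite{LL}, a TR planar algebra is called \emph{primitive} if it has no exchange relation and is not a nontrivial tensor or free product. For $r\ge4$, let $\Pi_r$ be the set $\{1,\dots,r\}$ in which $v$ lies below $v'$ exactly when $v'-v\ge2$.

\begin{proposition}\label{prop:families}
Label $\Pi_r$ by Temperley--Lieb subfactor planar algebras of arbitrary indices outside $\{1,2,3\}$. Then $P(\Pi_r)$ is a primitive TR subfactor planar algebra of rank $2r$.
\end{proposition}

\begin{proof}
The poset is admissible and has $1+r+(r-1)$ antichains, so it has $2r$ ideals. A tensor decomposition would give two complementary ideals. A free decomposition would give a nontrivial ideal comparable with all others. Neither exists, because the comparability graph of $\Pi_r$ and its complement are both connected.

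The two minimal elements give labels $u,m,s$ as in \eqref{eq:square}, and $\Gamma_s$ contains the cycle $\{u,s\}\times\{m,s\}$. Links in an exchange relation planar algebra are forests \cite{LuLiu}, so $P(\Pi_r)$ has no exchange relation.
\end{proof}

\subsection{The two rank-five families}

The fusion rules in \cite[Section 5.4]{LL} can be stated as follows. The dimensions are $(1,a,a,2a-2,1)$, and the sets $\{0,4\}$ and $\{0,3,4\}$ are closed. The element $x=p_1-p_2$ satisfies
\begin{equation}\label{eq:H}
\bar x=\kappa x,\qquad x*(p_0+p_4)=0,\qquad x*x=2\kappa a\,(p_0-p_4),
\end{equation}
where $\kappa=1$ for $\Hs(a)$ and $\kappa=-1$ for $\Hp(a)$.

For $\kappa=1$ these are the intersection numbers of a Hadamard graph. Quantum symmetries of these graphs were studied by Chan and Martin \cite{CM} and by Gromada \cite{Gromada}. Gromada related his diagram category to a product of two Temperley--Lieb categories, and our construction uses such a product as well.

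\begin{proof}[Proof of Theorem~\ref{thm:H}]
The subquotient $\{0,3,4\}/\{0,4\}$ has index $a\ne1$. So the condition on $a$ is necessary, by the index theorem \cite{JonesIndex}.

Conversely, take two unitary Temperley--Lieb categories whose generators $V$ and $W$ have dimension $\sqrt a$ and Frobenius--Schur indicators $1$ and $\kappa$. Let $Q$ be the subfactor planar algebra of $V\oplus W$ in their Deligne product. It is spanned by two-coloured string diagrams in which only strings of different colours cross.

The crossing $c\colon V\bar W\to W\bar V$ and its quarter-turn are unitary, the half-turn of $c$ is $\kappa c$, and loops have value $\sqrt a$. These relations evaluate every closed diagram, by removing innermost loops and bigons. They are preserved when the colours are exchanged and $c$ is exchanged with $c^*$. By positivity, this exchange defines a $*$-automorphism $\sigma$ of $Q$ of order two.

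The fixed points form an irreducible subfactor planar algebra $Q^\sigma$. It is generated by its $2$-boxes. Indeed, the element $x=c+c^*$ supplies the crossings. The projections that compare the colours of two adjacent strings then determine a colouring up to a global exchange.

Since $\sigma$ acts freely on boundary colourings, $\dim Q^\sigma_k=\frac12\dim Q_k$ for $k\ge1$. Thus
\[
\dim Q^\sigma_2=5,\qquad \dim Q^\sigma_3=5+2\binom62=35,
\]
except that the second dimension is $34$ for $a=2$.

Let $p_3$ be the sum of the two monochromatic Jones--Wenzl projections. Define $p_4$ so that $p_0+p_4$ is the sum of the two monochromatic Jones projections, and put $p_{1},p_{2}=(x^2\pm x)/2$. These are five orthogonal projections with the required traces. Both $p_0+p_4$ and $p_0+p_3+p_4$ are biprojections.

The two right-hand endpoints of a crossing have different colours, so $x*(p_0+p_4)=0$. Removing the bigon in $x*x$ leaves a multiple of $p_0-p_4$. Its coefficient is $d(x\bar x)=2\kappa a$. So \eqref{eq:H} holds, and $Q^\sigma$ has the fusion bialgebra of the given family.

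By \cite{LL}, the fusion complex has no nonzero $2$-cycle and has $35$ faces, or $34$ for $a=2$. The triangles therefore span $Q^\sigma_3$. Theorem~\ref{thm:LL} identifies $Q^\sigma$ with $\Hs(a)$ or $\Hp(a)$.

For the second assertion we use two results of Banica \cite[Theorems B and D]{Banica}. A standard invariant comes from a representation of a compact quantum group if and only if it embeds in the lattice of algebras $\operatorname{End}(U\otimes\bar U\otimes U\otimes\cdots)$ of a finite-dimensional Hilbert space $U$, with first Jones projection of rank one. If it is moreover amenable, then its index is the square of an integer.

For $a\ge4$, write $\sqrt a=t+t^{-1}$ with $0<t\le1$. Then $V\oplus W$ is a four-dimensional representation of $SU_{-t}(2)\times SU_{-\kappa t}(2)$. So $Q$ has such an embedding, and it restricts to $Q^\sigma$. For $a<4$, the planar algebra $Q$ has finite depth, and hence so does $Q^\sigma$. Its index $4a$ lies in $[8,16)$, and $4a\ne9$ because $a$ is an algebraic integer. So it does not come from such a representation.
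\end{proof}

\end{document}
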